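\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{n+1}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A logarithmic barrier in the steady state space]
{A logarithmic barrier for spacelike hypersurfaces in the steady state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C50}
\keywords{de Sitter space, steady state space, spacelike graph, mean curvature, barrier}

\begin{abstract}
Albujer and Al\'\i as proved that a complete spacelike hypersurface of constant
mean curvature $H$ lying in a slab of the steady state space has $H=1$, and that
in dimension two it is a flat slice. We obtain both conclusions from a single
application of the second derivative test, in which the height of the
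hypersurface is compared with a small multiple of a logarithm. The argument needs
no curvature estimate for the induced metric, no Omori--Yau maximum principle and
no parabolicity theorem. It also proves their extension to steady state type
spacetimes, with non-negative Ricci curvature of the fiber in place of
non-negative sectional curvature.
\end{abstract}

\maketitle

\section{The steady state space as a half-space}

Fix a past-pointing null vector $a\neq0$ in the Lorentz--Minkowski space
$\R^{n+2}_1$. The \emph{steady state space} is the following half of de Sitter
space:
\[
\Hs=\{x\in\R^{n+2}_1:\ \g{x}{x}=1,\ \g{x}{a}>0\}.
\]
Its \emph{slices} are the flat, totally umbilical hypersurfaces
$L_\tau=\{x\in\Hs:\g{x}{a}=\tau\}$, $\tau>0$.

We work in the half-space model, as Montiel does in \cite{Mo}. Choose a null
vector $b$ with $\g{a}{b}=1$ and identify $\{a,b\}^\perp$ with the Euclidean space
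$\R^n$. Each $x\in\Hs$ can be written in exactly one way as
\[
x=\frac1s\Big(y+b+\frac{s^2-|y|^2}{2}\,a\Big),\qquad y\in\R^n,\quad s>0,
\]
and then $s=1/\g{x}{a}$. Computing $\g{d(sx)}{d(sx)}$ in two ways gives
$ds^2+s^2\g{dx}{dx}=|dy|^2$. Hence $\Hs$ is $\R^n\times(0,\infty)$ with the metric
\begin{equation}\label{metric}
\overline g=\frac{|dy|^2-ds^2}{s^2}.
\end{equation}
The coordinate $s$ decreases towards the future, and $L_\tau=\{s=1/\tau\}$.

\section{Spacelike hypersurfaces as graphs}

Let $\psi:\Sigma^n\to\Hs$ be a \emph{spacelike hypersurface}, that is, an immersion
of a connected manifold for which $g=\psi^*\overline g$ is Riemannian. We denote by
$N$ its future-pointing unit normal, by $A=-\overline\nabla N$ its shape operator,
and by $H=-\frac1n\operatorname{tr}A$ its mean curvature. In the coordinates
$(y,s)$ we write $\psi=(\Pi,f)$. Following \cite{AA}, $\Sigma$ is called
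\emph{bounded away from the infinity} if it lies between two slices, or
equivalently if
\begin{equation}\label{slab}
0<\alpha\le f\le\beta
\end{equation}
for some constants $\alpha$ and $\beta$.

The first step, as in \cite[Lemma 1]{AA}, is to see $\Sigma$ as a graph. We use
the textbook fact that a local isometry from a complete connected Riemannian
manifold to a connected one is a covering map, and that the target is then
complete \cite[Chapter IV, Theorem 4.6]{KN}.

\begin{lemma}\label{graph}
A complete spacelike hypersurface of $\Hs$ satisfying \eqref{slab} is the graph
$s=f(y)$ of a function on all of $\R^n$ with $|Df|<1$.
\end{lemma}

\begin{proof}
By \eqref{metric}, the tensor $g_0=\Pi^*|dy|^2$ satisfies
\begin{equation}\label{g0}
g_0=f^2g+df^2\ge\alpha^2g.
\end{equation}
So $g_0$ is a complete Riemannian metric, and $df(v)^2<g_0(v,v)$ for $v\ne0$. The
local isometry $\Pi:(\Sigma,g_0)\to\R^n$ is a covering map, hence a diffeomorphism.
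\end{proof}

Here and below $D$, $\dv$ and $\Delta$ refer to $g_0$. Put $W=(1-|Df|^2)^{-1/2}$,
regarded like $Df$ as independent of $s$. The unit field $N=-sW(Df+\partial_s)$
extends the future-pointing normal of the graph, so $nH$ is its divergence with
respect to $\overline g$. The volume density of $\overline g$ is $s^{-n-1}$, and
therefore, along $s=f$,
\[
nH=-s^{n+1}\big(\dv(s^{-n}WDf)+\partial_s(s^{-n}W)\big)=nW-f\dv(WDf).
\]
Dividing by $nW$, we arrive at the mean curvature equation
\begin{equation}\label{mce}
H\sqrt{1-|Df|^2}=1-\frac fn\,Qf,
\qquad\text{where}\quad
Qf=\Delta f+\frac{D^2f(Df,Df)}{1-|Df|^2}.
\end{equation}

\section{Graphs with constant mean curvature}

The theorem will follow by evaluating \eqref{mce} at the points supplied by the
next lemma.

\begin{lemma}\label{touch}
Let $f\in\mathcal C^2(\R^n)$ be non-constant and bounded from above, with
$|Df|<1$. Then there are points $q_1,q_2,\dots$ such that
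\[
0<|Df(q_k)|<1/k\qquad\text{and}\qquad Qf(q_k)<1/k.
\]
If $n=2$, these points also satisfy $Qf(q_k)\le0$.
\end{lemma}

\begin{proof}
Take points $p,p'$ with $f(p)<f(p')$, let $r$ be the distance to $p$, and fix
$\delta>0$ so small that $m=\max_{r\le\delta}f<f(p')$. For every small $\eps>0$,
the function
\[
F=f-\eps\log(r/\delta)\qquad\text{on }\{r\ge\delta\}
\]
satisfies $F(p')>m$. It is at most $m$ on $\{r=\delta\}$ and tends to $-\infty$ as
$r\to\infty$. Hence it attains its maximum at a point $q$ with
$\ell=r(q)>\delta$. In an orthonormal basis at $q$ with $e_1=Dr$, the first and
second derivative tests give
\begin{equation}\label{test}
Df=\frac\eps\ell\,e_1,\qquad
f_{11}\le-\frac\eps{\ell^2},\qquad
\sum_{i=2}^nf_{ii}\le(n-1)\frac\eps{\ell^2}.
\end{equation}
In particular $D^2f(Df,Df)=|Df|^2f_{11}<0$ at $q$, and so
\[
0<|Df(q)|=\frac\eps\ell,\qquad
Qf(q)\le\Delta f(q)\le(n-2)\frac\eps{\ell^2}.
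\]
Since $\ell>\delta$ and $\delta$ does not depend on $\eps$, we can take $q_k=q$
for $\eps$ small enough.
\end{proof}

We can now prove the main theorem of Albujer and Al\'\i as.

\begin{theorem}[{\cite[Theorem 3]{AA}}]\label{main}
If a complete spacelike hypersurface $\psi:\Sigma^n\to\Hs$ is bounded away from the
infinity and has constant mean curvature $H$, then $H=1$. If in addition $n=2$,
then $\Sigma$ is one of the slices $L_\tau$.
\end{theorem}

\begin{proof}
By Lemma \ref{graph}, $\Sigma$ is the graph of an entire function $f$ satisfying
\eqref{slab} and \eqref{mce}. If $f$ is constant, then $\Sigma$ is a slice and
\eqref{mce} gives $H=1$. Suppose that $f$ is not constant. Lemma \ref{touch}
provides points $q_k$ for $f$ and points $q_k'$ for $-f$. Since $Q(-f)=-Qf$,
equation \eqref{mce} yields
\[
H\sqrt{1-|Df(q_k)|^2}>1-\frac\beta{nk},\qquad
H\sqrt{1-|Df(q_k')|^2}<1+\frac\beta{nk}.
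\]
Letting $k\to\infty$, we obtain $H=1$. If $n=2$, then $Qf(q_1)\le0$, and
\eqref{mce} becomes $\sqrt{1-|Df(q_1)|^2}\ge1$. This contradicts $Df(q_1)\neq0$.
\end{proof}

The proof in \cite{AA} takes place in the induced metric $g$. The Gauss equation
bounds its Ricci curvature from below, and the Omori--Yau maximum principle
\cite{Om,Yau} then gives $H=1$. For $n=2$ a second global theorem is invoked:
either the parabolicity of complete surfaces of non-negative curvature \cite{Hu},
or the classification of Akutagawa \cite{Ak} and Ramanathan \cite{Ra}. The later
extensions in \cite{AIR,ARS,PR} also rest on maximum principles at infinity or on
parabolicity for $g$. Lemma \ref{touch} replaces the curvature estimate and both
global theorems. The dimension enters only through the factor $n-2$ in
$\Delta\log r=(n-2)/r^2$.

The devices used in the lemma are classical. Comparison with $\eps\log r$ is the
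usual proof of Liouville's theorem for subharmonic functions on the plane
\cite[Chapter 2]{PW}, and it has a geometric counterpart in the catenoid argument
of Hoffman and Meeks \cite{HM}. Subtracting a small function of the distance in
order to create a maximum is also the idea behind \cite{Om,Yau}. In static
spacetimes, Colombo, Pelegr\'\i n and Rigoli \cite[Section 4]{CPR} approach a
half-space theorem through comparison for the Lorentzian mean curvature operator.
What we add is the observation that the logarithm can be used directly on
\eqref{mce}, because the nonlinear term of $Q$ has the favourable sign at the
point of contact, and that this one comparison gives both parts of the theorem.

\section{Steady state type spacetimes}

Given a connected Riemannian manifold $(M^n,g_M)$, the \emph{steady state type
spacetime} $-\R\times_{e^t}M$ of \cite{AA} is $\R\times M$ with the metric
$-dt^2+e^{2t}g_M$, time-oriented by $\partial_t$. In the variable $s=e^{-t}$ this
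metric is
\[
\overline g=\frac{g_M-ds^2}{s^2},
\]
which is \eqref{metric} with $M$ in place of $\R^n$. We again write a spacelike
hypersurface as $\psi=(\Pi,f)$, with $\Pi:\Sigma\to M$ and $f=s\circ\psi$. Being
bounded away from the infinity means that $t$ is bounded on $\Sigma$, which is
again \eqref{slab}.

The following theorem contains \cite[Theorem 8]{AA}, where the sectional curvature
of $M$ is assumed to be non-negative. The only new point in the proof is that the
distance function need not be smooth. As in Calabi's form of the Laplacian
comparison theorem \cite{Ca}, we replace it by smooth upper bounds.

\begin{theorem}\label{general}
Assume that $M^n$ has non-negative Ricci curvature. If a complete spacelike
hypersurface $\psi:\Sigma^n\to-\R\times_{e^t}M$ is bounded away from the infinity
and has constant mean curvature $H$, then $M$ is complete and $H=1$. If in
addition $n=2$, then $\psi(\Sigma)$ is a slice $\{t\}\times M$.
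\end{theorem}

\begin{proof}
Relation \eqref{g0} holds for $g_0=\Pi^*g_M$. Thus $(\Sigma,g_0)$ is complete,
$|Df|<1$, and $\Pi$ is a local isometry. It follows that $g_0$ has non-negative
Ricci curvature, that $\Pi$ is onto, and that $M$ is complete. The computation of
\eqref{mce} is local and remains valid on $(\Sigma,g_0)$. So the proof of Theorem
\ref{main} applies as soon as Lemma \ref{touch} holds on $(\Sigma,g_0)$.

Closed balls of $g_0$ are compact, so $F$ attains its maximum at a point $q$ with
$\ell=r(q)>\delta$ exactly as before. Only \eqref{test} needs a proof. Let
$\gamma:[0,\ell]\to\Sigma$ be a minimizing unit speed geodesic from $p$ to $q$.
Choose a parallel orthonormal frame $E_1=\gamma',E_2,\dots,E_n$ along it and put
$e_i=E_i(\ell)$. For small $|\lambda|$, let $\ell_i(\lambda)$ be the length of the
curve
\[
\sigma\longmapsto\exp_{\gamma(\sigma)}\Big(\lambda\,\frac\sigma\ell\,E_i(\sigma)\Big),
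\qquad 0\le\sigma\le\ell.
\]
This curve joins $p$ to $\exp_q(\lambda e_i)$, so
$r(\exp_q(\lambda e_i))\le\ell_i(\lambda)$, with equality at $\lambda=0$.
Consequently
\begin{equation}\label{support}
\lambda\longmapsto f(\exp_q(\lambda e_i))-\eps\log\ell_i(\lambda)
\quad\text{has a local maximum at }\lambda=0.
\end{equation}
We have $\ell_1(\lambda)=\ell+\lambda$. For $i\ge2$, the first and second variation
formulae give $\ell_i'(0)=0$ and
\[
\sum_{i=2}^n\ell_i''(0)
=\frac{n-1}\ell-\int_0^\ell\frac{\sigma^2}{\ell^2}\Ric(\gamma',\gamma')\,d\sigma
\le\frac{n-1}\ell.
\]
Differentiating \eqref{support} once and twice at $\lambda=0$ now gives
\eqref{test}.
\end{proof}

Completeness of the induced metric was used only to make $g_0$ complete. Hence
Theorem \ref{general} also holds for entire spacelike graphs over a complete $M$,
whether or not their induced metric is complete.

\end{document}
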